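\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poi}{\mathbin{;}}
\newcommand{\tns}{\oplus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Syn}{\mathbf{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\GI}{\mathbf{GI}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\go}{\mathsf{o}}
\newcommand{\gs}{\mathsf{s}}
\newcommand{\gp}{\mathsf{p}}
\newcommand{\gf}{\mathsf{f}}

\title{Convergent String Diagram Rewriting Is Not Universal}
\author{Claude}
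\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric monoidal theory (SMT) has a decidable word problem if it is presented by a
finite, terminating and confluent system of string diagram rewriting rules. When the
equations of a theory cannot be completed to such a system, the usual remedy is to add
auxiliary sorts and generators. Whether this always works is an old question, already
for monoids.

We prove that for string diagrams it does not. We give an SMT with three equations whose
word problem is solved in polynomial time by an infinite convergent system, and which
embeds in no coloured PROP with a finite convergent presentation. The proof rests on a
new finiteness property of convex double pushout rewriting which, unlike Squier's
conditions, is inherited by sub-theories. For systems whose confluence is certified by
critical pair analysis we obtain more: there are finitely many idempotent scalars, and
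every group of scalars is finitely generated. We also show that the theory of Frobenius
semi-algebras has no convergent extension at all, finite or infinite.
\end{abstract}

\section{Introduction}

Symmetric monoidal theories (SMTs) describe algebraic structures whose operations may
have any number of outputs, and their terms are string diagrams. Bonchi, Gadducci,
Kissinger, Soboci\'nski and Zanasi showed how to compute with them. Diagrams are
monogamous acyclic hypergraphs, and rewriting modulo the laws of symmetric monoidal
categories is convex double pushout (DPO) rewriting~\cite{II}. Confluence of a
terminating system can be established by inspecting finitely many critical
pairs~\cite{III}. This work is now being turned into algorithms and proof
tools~\cite{Matsui,TensorRocq}. It makes available for SMTs the method of Knuth and
Bendix~\cite{KB}: find a finite \emph{convergent} (terminating and confluent) system, and
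decide equations by comparing normal forms.

The method may fail on one set of generators and succeed on another, as Kapur and
Narendran observed for monoids~\cite{KN}. Squier~\cite{Squier} found finitely presented
monoids with decidable word problem for which it fails on every set of generators.
However, his obstruction is not inherited by submonoids. It leaves open the possibility
of deciding a theory inside a larger one, whose extra symbols serve only as working space.
Bauer~\cite{Bauer} and Dei\ss~\cite{Deiss} showed that every finitely generated monoid with
decidable word problem can be treated in this way, provided the rules are arranged in
levels or given side conditions. For ordinary rules the problem is, to our knowledge,
still open; see~\cite{OK} for a survey of the area.

\medskip

The question we address is the corresponding one for SMTs: \emph{can every decidable theory
be implemented by a finite convergent system, if auxiliary sorts and generators are
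allowed?} One reason for failure has nothing to do with finiteness, namely that an
equation such as commutativity cannot be oriented. The real question concerns theories
that, like all monoids, do have a convergent presentation, though perhaps an infinite one.

\medskip

The answer is no. Take generators $\go\colon 0\to 1$, $\gs,\gf\colon 1\to 1$,
$\delta\colon 1\to 2$ and $\gp\colon 1\to 0$, subject to
\begin{equation}\label{eq:GI}
\go\poi\delta=\go\tns\go,\qquad
\gs\poi\delta=\delta\poi(\gs\tns\gs),\qquad
\delta\poi(\gp\tns\gf)=\delta\poi(\gp\tns\id_1).
\end{equation}
The first two equations say that $\delta$ copies the numerals built from zero and
successor. The third says that $\gf(x)=x$ whenever $x$ passes the test $\gp$. Our main
result, Theorem~\ref{thm:main}, is that this theory has an infinite convergent
presentation which decides it in polynomial time, and that it embeds in no coloured PROP
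with a finite convergent presentation.

The obstruction comes from monogamy. A symmetry of a connected monogamous hypergraph
that fixes one wire fixes everything, while a normal form must retain every symmetry of
the diagram it came from. So if a diagram contains two identical parts, side by side,
its normal form cannot connect their interface to the rest of the interface. We use this
to organise any normalisation in such a way that the twin parts are influenced by their
surroundings only through finitely many kinds of interaction. These interactions can
then be replayed with a different partner. The outcome is a finiteness property,
Theorem~\ref{thm:key}, which is stated purely in terms of equations and therefore passes
to sub-theories.

A refinement of the argument applies to diagrams with no interface. For systems that
pass the critical pair test of~\cite{III}, it determines exactly which semilattices and
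abelian groups can occur among the scalars (Theorem~\ref{thm:scalars} and
Corollary~\ref{cor:regular}). Finally, we return to Frobenius semi-algebras, for
which~\cite{II} gives a terminating system that is not confluent. We show that no choice
of further rules and generators can repair it (Theorem~\ref{thm:FS}).

\paragraph*{\emph{Structure of the paper.}}
Background is recalled in \S\ref{sec:background}. In \S\ref{sec:symmetry} we study the
symmetries of normal forms. The finiteness theorem is proved in \S\ref{sec:finiteness}, and
the results on scalars in \S\ref{sec:scalars}. In \S\ref{sec:cases} we treat three case
studies: the theory~\eqref{eq:GI}, Frobenius semi-algebras and Hopf algebras. Only the last
of these depends on \S\ref{sec:scalars}.

\section{Background}\label{sec:background}

\subsection{Symmetric Monoidal Theories and Hypergraphs}

A \emph{signature} $\Sigma$ consists of a set $C$ of colours and a set of generators
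$o\colon u\to v$ with $u,v\in C^\star$. A \emph{coloured PROP} is a symmetric strict monoidal
category whose monoid of objects is $C^\star$, and a \emph{PROP} is one with a single colour.
We write $\poi$ and $\tns$ for sequential and parallel composition, $x^{\tns r}$ for the
parallel composition of $r$ copies of $x$, and $\Syn_\Sigma$ for the free coloured PROP on
$\Sigma$. The arrows of $\Syn_\Sigma$ are called \emph{diagrams}. Two arrows are
\emph{parallel} if they have the same domain and the same codomain.

We call the nodes of a hypergraph \emph{wires} and its hyperedges \emph{boxes}. Each box has
an ordered list of source wires and an ordered list of target wires. A cospan
$u\to G\leftarrow v$ with discrete interfaces is \emph{monogamous} if its legs are injective,
inputs are never targets, outputs are never sources, every wire that is not an input
occurs exactly once as a target, and every wire that is not an output occurs exactly once
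as a source. It is \emph{acyclic} if $G$ has no directed cycle.

\begin{theorem}[{\cite[Section 3]{II}}]
Diagrams $u\to v$ correspond bijectively to isomorphism classes of monogamous acyclic
cospans $u\to G\leftarrow v$ of $\Sigma$-labelled hypergraphs. Sequential composition is
gluing and parallel composition is disjoint union.
\end{theorem}

We identify a diagram with its cospan. Its \emph{components} are the connected components
of $G$, an isolated wire counting as one. A component is \emph{closed} if it contains no
input and no output, and a diagram is closed if its interfaces are empty.

\subsection{Convergent Presentations and Extensions}

A \emph{context} is an operation on diagrams of the form
$K[x]=c_1\poi(\id_k\tns x)\poi c_2$. A \emph{rewriting system} $\R$ is a set of pairs
$\langle l,r\rangle$ of parallel diagrams, and its steps are $K[l]\Rightarrow K[r]$. A
\emph{convex match} of $l$ in $d$ is an injective homomorphism between their hypergraphs
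such that every directed path between two wires of the image stays in the image.

\begin{theorem}[{\cite[Sections 3 and 4]{II}}]\label{thm:convex}
A diagram $d$ has the form $K[l]$ if and only if there is a convex match of $l$ in $d$. The
steps of $\R$ are exactly its convex DPO rewriting steps.
\end{theorem}

Contexts compose, so $x\Rightarrow x'$ implies $K[x]\Rightarrow K[x']$. By naturality of the
symmetry, for any contexts $K_1,K_2$ there is a context sending each $x_1\tns x_2$ to
$K_1[x_1]\tns K_2[x_2]$. In particular, if $x$ and $x'$ are parallel then
\begin{equation}\label{eq:lift}
x\tns w\Rightarrow^* x'\tns w'\quad\text{implies}\quad
x\tns K[w]\Rightarrow^* x'\tns K[w'],
\end{equation}
with the same number of steps. For the same reason, an equation $x\tns w=x'\tns w'$ with
$x,x'$ parallel may be applied to any two factors of a parallel composition, adjacent or
not.

The system $\R$ \emph{presents} the quotient $\QQ$ of $\Syn_\Sigma$ by the equations $l=r$. It
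is \emph{convergent} if $\Rightarrow$ is terminating and confluent on $\Syn_\Sigma$. Each arrow
$d$ of $\QQ$ is then represented by exactly one irreducible diagram $\nf(d)$. The system is
\emph{finite} if it has finitely many colours, generators and rules.

\begin{definition}[Convergent extension]
A \emph{convergent extension} of a coloured PROP $\PP$ consists of a convergent system,
presenting some $\QQ$, together with a faithful symmetric strict monoidal functor
$H\colon\PP\to\QQ$. The extension is \emph{finite} if the system is.
\end{definition}

The functor may send a colour to any word of colours and a generator to any diagram, and it
need not be full. The definition thus covers completion, change of generators, hidden sorts
and operations, and compositional encodings.

\section{Symmetries of Normal Forms}\label{sec:symmetry}

We begin with the property of monogamous hypergraphs on which everything else depends.
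In~\cite{II} it appears in a positive role, as the reason why matches can be found quickly.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\varphi$ be an automorphism of the hypergraph of a diagram, not necessarily preserving
labels. If $\varphi$ fixes a wire or a box, then it fixes every wire and box of the same
component.
\end{lemma}
\begin{proof}
If a box is fixed then so are its sources and targets, since they are ordered. If a wire is
fixed then so are the boxes incident to it, since at most one has it as a source and at most
one has it as a target.
\end{proof}

Rigidity is in tension with rules that connect separate parts of a diagram.

\begin{example}\label{ex:link}
Take $g\colon 0\to1$, $h\colon 1\to0$, $k\colon 1\to1$ and the rule $\langle g\tns h,k\rangle$.
The diagram $g\tns g\tns h$ is unchanged when its outputs are swapped. It rewrites to both
$g\tns k$ and $k\tns g$, neither of which has this symmetry.
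\end{example}

The next lemma shows that there is only one way to repair such a conflict: the connection
has to be undone.

\begin{definition}
A \emph{derangement} of the type $u\to v$ is a pair of permutations $\alpha\colon u\to u$ and
$\beta\colon v\to v$ that fix no position. A diagram $x\colon u\to v$ is \emph{invariant} under it
if $\alpha\poi x\poi\beta=x$ in $\Syn_\Sigma$.
\end{definition}

For instance, every diagram $a\tns a$ is invariant under the derangement that swaps the two
copies.

\begin{lemma}[Separation]\label{lem:sep}
Let $\R$ be a convergent system presenting $\QQ$, and let $(\alpha,\beta)$ be a derangement of
$u\to v$. Suppose that $d\colon uu'\to vv'$ satisfies
$(\alpha\tns\id)\poi d\poi(\beta\tns\id)=d$ in $\QQ$. Then
\[ \nf(d)=x\tns y \]
where $x\colon u\to v$ is invariant and has no closed component. The diagram $x$ is uniquely
determined by $d$, $u$ and $v$.
\end{lemma}
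\begin{proof}
Permuting the interfaces of a diagram does not affect reducibility. Hence
$(\alpha\tns\id)\poi\nf(d)\poi(\beta\tns\id)$ is an irreducible representative of $d$, and it
equals $\nf(d)$. The corresponding isomorphism of cospans is an automorphism $\varphi$ of the
hypergraph of $\nf(d)$ that permutes the interface wires according to $\alpha$ and $\beta$. It
fixes the wires at the positions of $u'$ and $v'$. Since the legs are injective, it moves
every wire at a position of $u$ or $v$. By Lemma~\ref{lem:rigid}, no component contains wires
of both kinds.

Let $x$ be the union of the components containing a wire at a position of $u$ or $v$, and let
$y$ be the remainder. This is the only choice for which $x$ has no closed component. As
$\varphi$ restricts to $x$, the diagram $x$ is invariant.
\end{proof}

\section{A Finiteness Theorem for Convergent Rewriting}\label{sec:finiteness}

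We now ask how a convergent system can let one factor of a parallel composition act on
another. Any such action starts with a redex that lies partly in each.

\begin{lemma}[Splitting]\label{lem:split}
Suppose $x\tns e=K[l]$ in $\Syn_\Sigma$. Then, after a permutation of its inputs and outputs,
$l$ has the form $l_1\tns l_2$, where $x=K_1[l_1]$ and $e=K_2[l_2]$ for some contexts $K_1,K_2$.
\end{lemma}
\begin{proof}
Write $K[l]=c_1\poi(\id_k\tns l)\poi c_2$. The hypergraph of $x\tns e$ is the disjoint union of
those of $x$ and $e$, and it is also obtained by gluing those of $c_1$, $\id_k$, $l$ and $c_2$.
Each component of these four diagrams is therefore mapped entirely into $x$ or entirely into
$e$. Sort the components accordingly. Those mapped into $x$ give $K_1$ and $l_1$, and the others
give $K_2$ and $l_2$.
\end{proof}

\begin{definition}[Piece]
A \emph{piece} of $\R$ is either the empty diagram, or a non-empty diagram $l_2$ such that, for
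some non-empty $l_1$, the diagram $l_1\tns l_2$ is a left-hand side of $\R$ with its inputs and
outputs permuted. A piece $w$ \emph{occurs} in an arrow $d$ of the presented PROP $\QQ$ if
$d=K[w]$ holds in $\QQ$ for some context $K$.
\end{definition}

A finite system has finitely many pieces. The following lemma records the effect of an
arbitrary diagram $e$ on an invariant diagram $x$ as a sequence of pieces.

\begin{lemma}[Transcript]\label{lem:transcript}
Let $\R$ be convergent, let $x$ be invariant under a derangement, and let $e$ be any diagram.
Write $\nf(x\tns e)=\hat x\tns\hat e$ as in Lemma~\ref{lem:sep}. Then there are parallel
diagrams $x=x_0,x_1,\dots,x_m=\hat x$, pieces $w_1,\dots,w_m$ that occur in $x\tns e$, and
diagrams $w'_1,\dots,w'_m$, such that
\[ x_{t-1}\tns w_t\ \Rightarrow^*\ x_t\tns w'_t\qquad(1\le t\le m). \]
\end{lemma}
\begin{proof}
We normalise $x\tns e$ in stages. After each stage the current diagram has the form
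$x_t\tns e'$, where $x_t$ is invariant and has no closed component. For the first stage, let
$w_1$ be empty and use Lemma~\ref{lem:sep} to write $\nf(x)=x_1\tns w'_1$. The current diagram
becomes $x_1\tns(w'_1\tns e)$.

Suppose that the current diagram $x_t\tns e'$ is reducible. Lemma~\ref{lem:split} splits some
left-hand side as $l_1\tns l_2$, with $x_t=K_1[l_1]$ and $e'=K_2[l_2]$. If $l_1$ is empty, we
rewrite $e'$ by one step and record nothing. Otherwise $w_{t+1}:=l_2$ is a piece. It occurs in
$x\tns e$, because $x\tns e=x_t\tns K_2[l_2]$ in $\QQ$. By Lemma~\ref{lem:sep},
\[ \nf(x_t\tns w_{t+1})=x_{t+1}\tns w'_{t+1} \]
where $x_{t+1}$ is invariant and has no closed component. The diagram
$x_t\tns w_{t+1}=K_1[l_1]\tns l_2$ contains a redex, so at least one step is needed to reach this
normal form. By~\eqref{eq:lift}, the current diagram rewrites in at least one step to
$x_{t+1}\tns K_2[w'_{t+1}]$, which becomes the new current diagram.

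Since $\R$ terminates, we eventually reach an irreducible diagram $x_m\tns e'$. This is
$\nf(x\tns e)$, and $x_m=\hat x$ by the uniqueness in Lemma~\ref{lem:sep}.
\end{proof}

The point of the lemma is that $x_t$ depends only on $x_{t-1}$ and $w_t$, and not on where $w_t$
was found. In particular, successive pieces need not be supplied by the same partner.

\begin{definition}
Let $a,b$ be parallel arrows of a coloured PROP. An arrow $c$ \emph{confuses} $a$ and $b$ if
\[ a\tns a\tns b\tns b\tns c\ =\ b\tns b\tns a\tns a\tns c. \]
\end{definition}

This holds, for instance, whenever $a\tns c=b\tns c$.

\begin{theorem}\label{thm:key}
Let $\PP$ be a coloured PROP with a finite convergent extension. Let $(a_i,b_i,c_i)_{i\in I}$ be a
family of arrows of $\PP$ such that $c_i$ confuses $a_i$ and $b_i$, and put
$d_i=a_i\tns a_i\tns b_i\tns b_i\tns c_i$. Then there is a finite set $J\subseteq I$ such that the
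arrow $z=\bigoplus_{j\in J}d_j$ has the following property: for every $i\in I$, some power
$z^{\tns r}$ confuses $a_i$ and $b_i$.
\end{theorem}
\begin{proof}
The functor of the extension preserves $\tns$, and it preserves and reflects equations between
parallel arrows. We may therefore assume that $\PP$ is itself presented by a finite convergent
system $\R$. As $\R$ has finitely many pieces, there is a finite $J\subseteq I$ such that each piece
occurring in some $d_i$ occurs in some $d_j$ with $j\in J$. Each such piece then occurs in $z$.

Fix $i$ and choose diagrams $a,b,c$ representing $a_i,b_i,c_i$. The diagrams $x=a\tns a$ and
$x'=b\tns b$ are invariant under the same derangement. By hypothesis, both $x\tns(x'\tns c)$ and
$x'\tns(x\tns c)$ represent $d_i$. They thus have the same normal form $\hat x\tns\hat e$, and
Lemma~\ref{lem:transcript} gives a transcript from $x$ to $\hat x$ and a transcript from $x'$ to the
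same $\hat x$. All the pieces involved occur in $d_i$, hence in $z$.

Consider the first transcript. For each $t$ choose a context with $z=K_t[w_t]$ in $\PP$.
By~\eqref{eq:lift},
\[ x_{t-1}\tns z=x_t\tns K_t[w'_t]\qquad\text{in }\PP. \]
Apply these $m$ equations in turn, using a fresh copy of $z$ each time. We obtain
$x\tns z^{\tns m}=\hat x\tns y$, where $y=K_1[w'_1]\tns\dots\tns K_m[w'_m]$. In the same way, the second
transcript gives $x'\tns z^{\tns m'}=\hat x\tns y'$ for some $m'$ and $y'$. Therefore
\[
x\tns x'\tns z^{\tns m}\tns z^{\tns m'}
\ =\ \hat x\tns\hat x\tns y\tns y'
\ =\ x'\tns x\tns z^{\tns m}\tns z^{\tns m'},
\]
which says that $z^{\tns(m+m')}$ confuses $a_i$ and $b_i$.
\end{proof}

\begin{remark}\label{rem:connected}
Finiteness of $\R$ was used only to bound the number of pieces, and a connected left-hand side
contributes no non-empty piece. The theorem therefore holds for every convergent extension that
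has finitely many rules with a disconnected left-hand side. The signature and the remaining rules
may be infinite, and need not be computable.
\end{remark}

\section{Scalars of Stably Convergent Systems}\label{sec:scalars}

Theorem~\ref{thm:key} says nothing when $a_i$ and $b_i$ are \emph{scalars}, that is, arrows with
empty interfaces. In this section we obtain a finiteness theorem for these too, under a stronger
form of convergence.

\begin{definition}
A system over $\Sigma$ is \emph{stably convergent} if it is convergent on $\Syn_{\Sigma'}$ for every
signature $\Sigma'$ obtained from $\Sigma$ by adding colours and generators.
\end{definition}

This is the property needed to rewrite diagrams that contain uninterpreted boxes, and it is what
critical pair analysis delivers. Indeed, a system is locally confluent if its pre-critical pairs
are \emph{path joinable}~\cite[Theorem 5.4]{III}, and that test does not refer to symbols of the
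signature which are absent from the rules. Termination passes to $\Sigma'$ in any case, because
deleting the new boxes and the wires of new colours turns a derivation over $\Sigma'$ into one over
$\Sigma$ of the same length. The proofs below use only the definition.

Throughout the section, $\R$ is a finite stably convergent system over $\Sigma$, and $S$ is the
commutative monoid of scalars of the PROP it presents, written multiplicatively.

\subsection{Skeletons}

New colours and generators will be called \emph{formal}. A \emph{scheme} is a closed diagram in which
each formal generator labels at most one box. An \emph{instantiation} $\theta$ sends each formal
colour to a word of colours of $\Sigma$, and each formal generator to a $\Sigma$-diagram of the
resulting type. It extends to a symmetric strict monoidal functor that fixes $\Sigma$-diagrams, so
it sends rewriting steps to rewriting steps.

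Schemes let us keep a few boxes of a large diagram and summarise the others by boundedly many
formal ones. They play the part of the formal path extensions of~\cite{III}.

\begin{lemma}[Skeleton]\label{lem:skeleton}
Let $X$ be a closed $\Sigma$-diagram and $T$ a set of its boxes. There are a scheme $X_T$, called a
\emph{skeleton}, and an instantiation $\theta$ with $\theta(X_T)=X$, such that:
\begin{enumerate}
\item the boxes of $X_T$ are those of $T$ and at most $2^{|T|}$ formal ones, and two formal boxes are
joined by at most one wire;
\item if $T$ contains the boxes of a convex match in $X$, and both end boxes of each of its wires,
then it is also a convex match in $X_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a box $b$, let $A(b)$ be the set of $t\in T$ such that $t=b$ or there is a path from $t$ to $b$.
Partition the boxes outside $T$ into classes according to the value of $A(b)$. Replace the class with
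value $A$ by one box $g_A$, labelled by a fresh generator, and put $A(g_A)=A$. Wires inside a class
disappear, and wires with an end in $T$ are kept. If there are wires from one class to another,
replace them by a single wire of a fresh colour.

Along each wire of the result the set $A(\cdot)$ increases weakly. It increases strictly unless the
wire runs from a box of $T$ to a formal box. A cycle cannot consist of such wires alone, so the
result is acyclic, and it is a scheme satisfying~(1). Let $\theta$ send each fresh colour to the
colours of the wires it replaces, and $g_A$ to the diagram formed by its class. Then $\theta(X_T)=X$.

For (2), consider a path in $X_T$ between wires $w,w'$ of the match. If all its boxes lie in $T$, it is
a path in $X$, so it stays in the match. Otherwise let $g_A$ be its last formal box. Its first box $t$
and its last box both lie in $T$, by hypothesis, and $t\in A$ by monotonicity. The wire by which the
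path leaves $g_A$ comes, in $X$, from a box $b\notin T$ with $A(b)=A$. There is then a path from $t$ to
$b$ in $X$, and hence a path from $w$ to $w'$ through $b$. This contradicts convexity in $X$.
\end{proof}

\subsection{Idempotents and Groups}

We can now prove the counterpart of Lemma~\ref{lem:transcript}. The formal boxes take over the role
of the interface, and we work with at least three copies instead of two.

\begin{lemma}[Moves]\label{lem:moves}
For each $N\ge3$ there is a finite set $\M_N$ of \emph{moves}, each equipped with two binary relations
$L_\mu,R_\mu$ on $S$, with the following properties.
\begin{enumerate}
\item If $(x,x')\in L_\mu$ and $(y,y')\in R_\mu$, then $xy=x'y'$.
\item Let $x,w\in S$ and suppose that $\nf(x^{NM}w)$ has fewer than $M$ components. Then there are
scalars $x^N=x_0,x_1,\dots,x_r=1$ and moves $\mu_1,\dots,\mu_r$ such that $(x_{t-1},x_t)\in L_{\mu_t}$
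and each $R_{\mu_t}$ contains a pair of divisors of $x^{NM}w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ bound the number of boxes plus twice the number of wires in any left-hand side. A
\emph{window} is a scheme together with a decomposition
\[ W=E\tns\bigoplus_{i=1}^{k}\bigoplus_{j=1}^{N}X_{ij},\qquad 0\le k\le\kappa, \]
such that each factor is a skeleton with at most $\kappa$ boxes from $\Sigma$, no two factors share a
formal symbol, and $X_{i1},\dots,X_{iN}$ are copies of one skeleton under renamings of its formal
symbols. Since $\Sigma$ is finite, Lemma~\ref{lem:skeleton}(1) shows that there are finitely many windows
up to renaming.

\emph{The normal form of a window.} Rules neither create nor delete formal boxes, so each formal box of
$W$ appears exactly once in $\nf(W)$. Let $g$ be a formal box of $X_{ij}$ and $g'$ a formal box of any other
factor. As $N\ge3$, there is $j'\ne j$ such that $g'$ is not in $X_{ij'}$. The renaming that exchanges the
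symbols of $X_{ij}$ and $X_{ij'}$ fixes $W$ and the rules, so by stable convergence it fixes $\nf(W)$. It is
therefore realised by an automorphism of the hypergraph of $\nf(W)$, which fixes $g'$ and moves $g$. By
Lemma~\ref{lem:rigid}, $g$ and $g'$ lie in different components. Hence
\[ \nf(W)=E'\tns\bigoplus_{i=1}^{k}\bigoplus_{j=1}^{N}X'_{ij}, \]
where $X'_{ij}$ is the union of the components that contain a formal box of $X_{ij}$. The same automorphisms
show that $X'_{i1},\dots,X'_{iN}$ correspond to each other under the renamings.

\emph{The moves.} A move $\mu$ is a window, up to renaming, with a chosen index $i$. Write $W=U\tns V$ and
$\nf(W)=U'\tns V'$, where $U=\bigoplus_jX_{ij}$ and $U'=\bigoplus_jX'_{ij}$. Let $L_\mu$ be the set of pairs of
scalars $(\theta U,\theta U')$ and $R_\mu$ the set of pairs $(\theta V,\theta V')$, with $\theta$ ranging over the
instantiations of the symbols involved. The formal symbols of $U,U'$ are disjoint from those of $V,V'$, so
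the two sides can be instantiated independently. Instantiating $W\Rightarrow^*\nf(W)$ gives~(1).

\emph{The derivation.} For (2), we normalise $x^{NM}w$ in stages. After each stage the current diagram has
the form
\[ D=X_1^{\tns N}\tns\dots\tns X_M^{\tns N}\tns X_0, \]
with each $X_i$ a closed $\Sigma$-diagram. Initially $X_1,\dots,X_M$ represent $x$ and $X_0$ represents $w$.

Suppose that $D$ is reducible. Choose a convex match of a left-hand side, and mark its boxes and the end
boxes of its wires. At most $\kappa$ boxes are marked. Let $T_i$ be the set of boxes of $X_i$ that are marked
in at least one copy of $X_i$. Form a window $W$ from the skeleton $(X_0)_{T_0}$ and from $N$ copies of the
skeleton $(X_i)_{T_i}$ for each $i\ge1$ with $T_i\neq\varnothing$. Paths do not cross between factors, so by
Lemma~\ref{lem:skeleton}(2) the match is convex in $W$. By Theorem~\ref{thm:convex}, $W$ is reducible.

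Now instantiate the derivation from $W$ to $\nf(W)$, using the instantiations of Lemma~\ref{lem:skeleton},
and leave the remaining factors of $D$ alone. This rewrites $D$ by at least one step. The $N$ schemes
$X'_{ij}$ belonging to one $X_i$ have a common instance, which we take as the new $X_i$, and the instance of
$E'$ is the new $X_0$. For each $i\ge1$ that took part, with corresponding move $\mu$, the old and new values
of $X_i^{\tns N}$ form a pair in $L_\mu$. The instances of $V$ and $V'$ form a pair in $R_\mu$. They are factors
of the old and new $D$ respectively, so they divide $x^{NM}w$.

By termination we reach $D=\nf(x^{NM}w)$. As this has fewer than $M$ components, some $X_i$ with $i\ge1$ has
become empty. The stages in which this $i$ took part give the required sequence.
\end{proof}

In the situation of Lemma~\ref{lem:moves}(2), choose \emph{any} pairs $(y_t,y'_t)\in R_{\mu_t}$. Then
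$x_{t-1}y_t=x_ty'_t$ for each $t$, and applying these equations in turn gives
\begin{equation}\label{eq:telescope}
x^N\,y_1\cdots y_r=y'_1\cdots y'_r .
\end{equation}
By a subgroup of $S$ we mean a subsemigroup that is a group, whose identity may be any idempotent.

\begin{theorem}\label{thm:scalars}
The monoid of scalars of a coloured PROP with a finite stably convergent presentation has finitely many
idempotents, and all its subgroups are finitely generated.
\end{theorem}
\begin{proof}
For an idempotent $e$, let $M$ exceed the number of components of $\nf(e)$. Since $e^{3M}=e$,
Lemma~\ref{lem:moves}(2) applies with $N=3$, $x=e$ and $w=1$. Fix one resulting sequence, and let
$\M(e)\subseteq\M_3$ be its set of moves. Suppose $\M(e)=\M(e')$. In equation~\eqref{eq:telescope} for $e$ we
may then choose all the pairs to consist of divisors of $e'$. It follows that $e$ divides a power of $e'$, and
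so $e$ divides $e'$. Symmetrically $e'$ divides $e$, whence $e=ee'=e'$. There are thus at most $2^{|\M_3|}$
idempotents.

Every subgroup with identity $e$ lies in the abelian group $G_e=\{x\in eS\mid x\text{ divides }e\}$, so it is
enough to show that $G_e$ is finitely generated. For each move $\mu$ of $\M_3$ or $\M_4$ such that $R_\mu$
contains a pair of divisors of $e$, fix one such pair $(y,y')$ and put $h_\mu=(ey')(ey)^{-1}\in G_e$. Let
$x\in G_e$ and $N\in\{3,4\}$. Apply Lemma~\ref{lem:moves}(2) with $M$ as above and $w=x^{-NM}$, so that
$x^{NM}w=e$. Multiplying~\eqref{eq:telescope} by $e$ gives $x^N=h_{\mu_1}\cdots h_{\mu_r}$ in $G_e$. Hence
$x=x^4(x^3)^{-1}$ lies in the subgroup generated by the finitely many $h_\mu$.
\end{proof}

The theorem is sharp. Recall that a commutative monoid is \emph{regular} if it is a union of subgroups, as
semilattices and abelian groups are.

\begin{corollary}\label{cor:regular}
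A regular commutative monoid embeds in the scalars of a coloured PROP with a finite stably convergent
presentation if and only if it is finitely generated.
\end{corollary}
\begin{proof}
If it embeds then, by Theorem~\ref{thm:scalars}, it is a finite union of finitely generated groups.
Conversely, every finitely generated commutative monoid is presented by a finite convergent rewriting system
on multisets of generators~\cite{BL}. Read the generators as boxes $0\to0$. Over any larger signature the rules
act on the multiset of these boxes and ignore the rest of the diagram, so the system is stably convergent.
\end{proof}

\section{Case Studies}\label{sec:cases}

\subsection{A guarded identity}

Let $\GI$ be the PROP presented by the three equations~\eqref{eq:GI}. Write $\gs^n$ for the sequential
composition of $n$ copies of $\gs$, and $\overline n=\go\poi\gs^n$. Consider the following rules, for all
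$n\ge0$.
\begin{align*}
\mathsf{G1}\colon&& \go\poi\delta\ &\Rightarrow\ \go\tns\go\\
\mathsf{G2}\colon&& \gs\poi\delta\ &\Rightarrow\ \delta\poi(\gs\tns\gs)\\
\mathsf{G3}_n\colon&& \delta\poi\big((\gs^n\poi\gp)\tns(\gs^n\poi\gf)\big)\ &\Rightarrow\
   \delta\poi\big((\gs^n\poi\gp)\tns\gs^n\big)\\
\mathsf{G4}_n\colon&& (\overline n\poi\gp)\tns(\overline n\poi\gf)\ &\Rightarrow\
   (\overline n\poi\gp)\tns\overline n
\end{align*}

\begin{lemma}\label{lem:GI}
These rules form a convergent presentation of $\GI$, and they decide its word problem in polynomial time.
\end{lemma}
\begin{proof}
The rules $\mathsf{G1}$, $\mathsf{G2}$ and $\mathsf{G3}_0$ are the defining equations. Precomposing the third
equation with $\gs^n$ yields $\mathsf{G3}_n$, and precomposing it with $\overline n$ yields $\mathsf{G4}_n$. So
the rules present $\GI$.

\emph{Termination.} Every generator has at most one input, so diagrams are forests of ordered trees. Let the
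\emph{weight} of an $\gs$-box be the number of $\delta$-boxes reachable from it. Measure a diagram by the sum of
these weights plus the number of its $\delta$-boxes and $\gf$-boxes. Rule $\mathsf{G1}$ removes a $\delta$-box that
is reachable from no $\gs$-box. Rules $\mathsf{G3}_n$ and $\mathsf{G4}_n$ remove an $\gf$-box and change no weight.
Rule $\mathsf{G2}$ replaces an $\gs$-box of weight $1+k_1+k_2$ by two of weights $k_1$ and $k_2$, and changes no
other weight. Each step thus lowers the measure by one. It follows that derivations have at most quadratic
length, and each step adds at most one box. Redexes can be found, and forests of ordered trees compared, in
polynomial time.

\emph{Local confluence.} Each left-hand side either has no input, or has one input from which all its boxes are
reachable. By acyclicity, every injective match of such a diagram is convex. Hence two steps whose matches share
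no box commute.

Suppose that two distinct matches share a box. The $\go$-box of $\mathsf{G1}$ and the $\gs$-box of $\mathsf{G2}$ feed
a $\delta$-box, whereas no box of $\mathsf{G3}_n$ or $\mathsf{G4}_n$ labelled $\go$ or $\gs$ does. The chains
$\gs^n\poi\gp$ and $\gs^n\poi\gf$ start at a $\delta$-box in $\mathsf{G3}_n$ and at an $\go$-box in $\mathsf{G4}_n$. A match
of one of the rules $\mathsf{G3}_n$ is determined by its $\delta$-box. This leaves three cases.
\begin{itemize}
\item $\mathsf{G1}$ and $\mathsf{G3}_n$ share their $\delta$-box. The two results rewrite to
$(\overline n\poi\gp)\tns\overline n$, by $\mathsf{G4}_n$ and $\mathsf{G1}$ respectively.
\item $\mathsf{G2}$ and $\mathsf{G3}_n$ share their $\delta$-box. The two results rewrite to
$\delta\poi((\gs^{n+1}\poi\gp)\tns\gs^{n+1})$, by $\mathsf{G3}_{n+1}$ and $\mathsf{G2}$ respectively.
\item Two matches of $\mathsf{G4}_n$ share one of their two components. If they remove the same $\gf$-box, the results
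coincide. If not, either step can still be performed after the other, since the rule keeps $\overline n\poi\gp$.
\end{itemize}
All injective matches being convex, these joins are valid in any surrounding diagram. Confluence follows by
Newman's lemma.
\end{proof}

We have now everything needed for the main result.

\begin{theorem}\label{thm:main}
The finitely presented PROP $\GI$ has a convergent presentation that decides its word problem in polynomial
time, but it has no finite convergent extension.
\end{theorem}
\begin{proof}
The first part is Lemma~\ref{lem:GI}. For the second, put
\[ a_n=\overline n\poi\gf,\qquad b_n=\overline n,\qquad c_n=\overline n\poi\gp. \]
By $\mathsf{G4}_n$ we have $a_n\tns c_n=b_n\tns c_n$. So $c_n$ confuses $a_n$ and $b_n$, and the arrow $d_n$ of
Theorem~\ref{thm:key} equals $b_n^{\tns4}\tns c_n$. Suppose that $\GI$ has a finite convergent extension. Let $J$ be
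the finite set given by that theorem, let $z$ be the diagram $\bigoplus_{j\in J}(b_j^{\tns4}\tns c_j)$, and choose
$n\notin J$. Then for some $r$,
\[
a_n\tns a_n\tns b_n\tns b_n\tns z^{\tns r}\ =\ b_n\tns b_n\tns a_n\tns a_n\tns z^{\tns r}\qquad\text{in }\GI.
\]
Neither side contains a $\delta$-box or a copy of $c_n$, and the only $\gf$-boxes are those of the copies of $a_n$.
Both sides are therefore irreducible. They are different diagrams, since the first output is the target of an
$\gf$-box on the left but not on the right. This contradicts Lemma~\ref{lem:GI}.
\end{proof}

By Remark~\ref{rem:connected} we have proved more: every convergent extension of $\GI$ needs infinitely many rules
with a disconnected left-hand side, whatever its other rules may be.

\subsection{Frobenius semi-algebras}

The PROP of \emph{Frobenius semi-algebras} is generated by an associative $\mu\colon2\to1$ and a coassociative
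$\delta\colon1\to2$ with
\[ (\delta\tns\id_1)\poi(\id_1\tns\mu)\ =\ \mu\poi\delta\ =\ (\id_1\tns\delta)\poi(\mu\tns\id_1). \]
No commutativity is assumed, and these equations can be oriented so as to terminate~\cite{II}. One might hope to
restore confluence by completion. However, a form of commutativity is hidden among their consequences.

\begin{theorem}\label{thm:FS}
The PROP of Frobenius semi-algebras has no convergent extension, finite or infinite.
\end{theorem}
\begin{proof}
We write diagrams in Sweedler notation, with $\mu$ as juxtaposition and $\delta(x)=x_1\otimes x_2$. The Frobenius laws
read $\delta(xy)=x_1\otimes x_2y=xy_1\otimes y_2$. For $t(a,x)=x_1ax_2$ they give
\[ t(a,xy)=t(a,x)\,y=x\,t(a,y). \]
(For unital Frobenius algebras this is the familiar centrality of Higman's trace~\cite{Higman}.) Evaluate
$t(a,x_1bx_2)$ in two ways, bracketing its second argument as $x_1(bx_2)$ and as $(x_1b)x_2$. Using coassociativity, we
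obtain
\[ x_1\,a\,x_2\,b\,x_3\ =\ x_1\,b\,x_2\,a\,x_3 . \]
So the arrow $h\colon3\to1$ given by $h(a,b,x)=x_1ax_2bx_3$ is unchanged when its first two inputs are swapped.

Let $H$ be the functor of a convergent extension, and let $w=H(1)$. The symmetry $ww\to ww$ fixes no position. By
Lemma~\ref{lem:sep}, $H(h)=p\tns q$, where $p$ has domain $ww$ and no outputs, and $q\colon w\to w$. Hence
$H(h\tns h)=p\tns q\tns p\tns q$ is unchanged when the inputs of the two copies of $p$ are exchanged. As $H$ is faithful,
the theory proves
\[ h(a,b,x)\otimes h(a',b',x')\ =\ h(a',b',x)\otimes h(a,b,x'). \]
This fails in the model with basis $e_0,e_1$ over $\mathbb Q$ given by $e_ie_i=e_i$, $e_0e_1=e_1e_0=0$ and
$\delta(e_i)=e_i\otimes e_i$. For $a=b=x=e_0$ and $a'=b'=x'=e_1$, the left side is $e_0\otimes e_1$ and the right side is~$0$.
\end{proof}

The model is a special commutative Frobenius algebra. The same proof therefore applies if a unit, a counit or any of
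the laws of such algebras are added to the theory.

\subsection{Hopf algebras}

Bialgebras $(\mu,\eta,\delta,\epsilon)$ have a finite presentation that is terminating~\cite{II} and confluent by critical
pair analysis~\cite{III}. A few standard additions put the theory beyond the reach of that method. Let $\mathbf H$ be the
PROP of a bialgebra equipped with an antipode $\lambda$, a bialgebra endomorphism $\tau$, a group-like element
$g\colon0\to1$ and a character $\chi\colon1\to0$. The last two satisfy
\[ g\poi\delta=g\tns g,\qquad g\poi\epsilon=\id_0,\qquad \mu\poi\chi=\chi\tns\chi,\qquad \eta\poi\chi=\id_0 . \]

\begin{proposition}
The PROP $\mathbf H$ has no extension given by a finite stably convergent system.
\end{proposition}
\begin{proof}
Each $g_n=g\poi\tau^n$ is group-like. The scalar $g_n\poi\chi$ is invertible, because
\[
(g_n\poi\chi)\tns(g_n\poi\lambda\poi\chi)
=g_n\poi\delta\poi(\id_1\tns\lambda)\poi\mu\poi\chi
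=g_n\poi\epsilon\poi\eta\poi\chi=\id_0 .
\]
Interpret $\mathbf H$ in the rational group algebra of the free abelian group on $x_0,x_1,\dots$, with $g=x_0$ and
$\tau(x_n)=x_{n+1}$, and let $\chi(x_0),\chi(x_1),\dots$ enumerate the primes. The group generated by the scalars
$g_n\poi\chi$ is mapped onto the multiplicative group of positive rationals, so it is not finitely generated. The claim
follows from Theorem~\ref{thm:scalars}.
\end{proof}

\section{Conclusions and Further Work}

Convex DPO rewriting is sound and complete for equational reasoning in every SMT~\cite{II}. We have shown that, as a
source of decision procedures by finite convergent systems, it is not universal. It misses a theory that is finitely
presented, can be oriented, and is decidable in polynomial time, and no auxiliary sorts or generators help. The cause is
the rigidity of monogamous hypergraphs, which limits how separate parts of a diagram can act on each other.

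The closest earlier impossibility results are those of Squier~\cite{Squier} for monoids; Guiraud and Malbos~\cite{GM}
studied how far Squier's finiteness conditions carry over to higher-dimensional rewriting. These concern presentations of
a given structure, and do not restrict its extensions. In the other direction, the embedding theorems of
Bauer~\cite{Bauer} and Dei\ss~\cite{Deiss} enrich the notion of rule. The theorem of Bergstra and Tucker~\cite{BT}, that
computable algebras have finite complete specifications with hidden functions, concerns equations between closed terms.
Our argument makes essential use of confluence on diagrams with an interface, including those built from auxiliary
symbols.

Two ideas in our proofs are adapted from distributed computing. Scheduling a computation so that identical parts remain
identical is the method of Angluin~\cite{Angluin} for anonymous networks, which Palamidessi~\cite{Palamidessi} used to
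separate process calculi. Replacing a communication partner by many independent copies, each brought to the state
required, is familiar from the work of German and Sistla~\cite{GS} on parameterised systems. In those settings the
available forms of communication are fixed by the model. Here rules are free to create private connections, and it is
confluence that forces them to be given up.

Several questions remain. Our obstruction relies on equations between disconnected diagrams, so it does not settle the
embedding problem for monoids, nor for SMTs with a convergent presentation whose rules are all connected. We do not know
whether Theorem~\ref{thm:scalars} holds for convergent systems that are not stably convergent. Finally,
Lemma~\ref{lem:rigid} fails for the unrestricted hypergraphs of rewriting modulo Frobenius structure~\cite{I}, since a
node may then be shared by many interchangeable boxes. Whether finite convergent systems are universal in that setting is
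left open.

\end{document}
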